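# A one-lemma proof of Veselov's theorem on monodromy maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov proved that a map is a reversible Yang–Baxter map if and only if its monodromy maps $T_1,\dots,T_n$ commute and have trivial product for every $n$. We give a short, self-contained proof. The map $T_n$ has an explicit $(n-1)$-st root, and this root permutes $T_1,\dots,T_{n-1}$ cyclically by conjugation. Commutativity and the product formula each follow from this fact in one line.

## 1. The theorem

Let $X$ be any set and $R:X^2\to X^2$ any map. For $i\ne j$, let $R_{ij}:X^n\to X^n$ replace the ordered pair $(x_i,x_j)$ by $R(x_i,x_j)$ and fix the other coordinates. Products are compositions, with the rightmost factor acting first. An empty product is the identity. Two maps $R_{ij}$ with no index in common commute.

The map $R$ is a *reversible Yang–Baxter map* if

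$$R_{ij}R_{il}R_{jl}=R_{jl}R_{il}R_{ij}, \tag{YB}$$

$$R_{ji}R_{ij}=\mathrm{Id} \tag{U}$$

for distinct indices. By relabelling coordinates, this is the same as requiring (YB) for $(i,j,l)=(1,2,3)$ on $X^3$ and (U) for $(i,j)=(1,2)$ on $X^2$.

The *monodromy maps*, also called *transfer maps*, are

$$T_i^{(n)}=R_{i,i+n-1}R_{i,i+n-2}\cdots R_{i,i+1},\qquad 1\le i\le n,$$

with indices read modulo $n$. In particular $T_1^{(1)}=\mathrm{Id}$.

**Theorem** (Veselov [1, Theorem 1]). *The map $R$ is a reversible Yang–Baxter map if and only if, for every $n\ge2$,*

$$T_i^{(n)}T_j^{(n)}=T_j^{(n)}T_i^{(n)}\quad\text{for all } i,j, \tag{C}$$

$$T_1^{(n)}T_2^{(n)}\cdots T_n^{(n)}=\mathrm{Id}. \tag{P}$$

## 2. Earlier proofs and what is new

The work lies in deriving (C) and (P) for all $n$. I know of three earlier approaches.

**Diagrams and direct rewriting.** Veselov [1, 2] draws the diagrams of $T_iT_j$ and $T_jT_i$ and leaves the sequence of moves between them to the reader. He treats (P) by a second diagram, drawn for $n=3$. For linear operators, (C) is a special case of the compatibility of the quantum Knizhnik–Zamolodchikov equations of Frenkel and Reshetikhin [3]. See Isaev [4, §3.14] for a direct computation.

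**The extended affine Weyl group.** Let $P_{ij}$ exchange two coordinates. The maps $P_{i,i+1}R_{i,i+1}$ and the cyclic shift satisfy the defining relations of the extended affine Weyl group of type $A$, and the $T_i$ are images of translations. See [1, 2] and Okounkov [5, §10.1].

**Transfer matrices.** The linear analogues of the $T_i$ go back to Yang [6]. Gaudin [7, Chapter 10] identified them with special values of a commuting family of transfer matrices. See Vlaar [8, §§2.1, 3.1] for an account.

**What is new.** The proof below obtains both (C) and (P) from one lemma, which says that a root $t$ of $T_n$ cyclically permutes the other monodromy maps. Each case of the lemma uses a single defining relation of $R$.

The idea of taking a root is not new. Kassotakis [9] wrote transfer maps as $(n-1)$-st iterates of simpler "extended transfer maps" in order to derive recurrences. The lemma could also be deduced from the Weyl group description, once that is established. The contribution here is to prove the lemma first, directly, and to deduce both (C) and (P) from it. To my knowledge this argument has not appeared before. The converse is Veselov's argument, included for completeness. No cited result is used in the proof.

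## 3. Proof

We use one elementary identity. If maps $g,a_1,\dots,a_m$ satisfy $a_kg=ga_{k+1}$ for $1\le k<m$, then moving every $g$ to the left gives

$$(ga_1)^m=g^m\,a_m\cdots a_2a_1. \tag{1}$$

Let $R$ be a reversible Yang–Baxter map. Fix $n\ge2$, and write $m=n-1$ and $T_k=T_k^{(n)}$. For $k\le m$ the definition reads

$$T_k=(R_{k,k-1}\cdots R_{k1})\,R_{kn}\,(R_{km}\cdots R_{k,k+1}). \tag{2}$$

Let $T'_k$ be the same product without $R_{kn}$. It is $T_k^{(m)}$ acting on the first $m$ coordinates. Define

$$\rho(x_1,\dots,x_m,x_n)=(x_2,\dots,x_m,x_1,x_n),\qquad t=\rho R_{n1}.$$

Then $\rho^m=\mathrm{Id}$ and

$$R_{ij}\,\rho=\rho\,R_{\sigma(i)\sigma(j)}, \tag{3}$$

where $\sigma$ is the cycle $1\mapsto2\mapsto\cdots\mapsto m\mapsto1$ and fixes $n$. Hence (1), with $g=\rho$ and $a_k=R_{nk}$, gives

$$t^m=R_{nm}\cdots R_{n1}=T_n.$$

**Lemma.** *We have $T_{k-1}t=tT_k$ for $2\le k\le m$, and $T_mt=\rho T_1'=tT_1$.*

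*Proof.* Let $2\le k\le m$, and put $A=R_{k,k-1}\cdots R_{k2}$ and $B=R_{km}\cdots R_{k,k+1}$. By (2) and (3),

$$T_k=A\,R_{k1}R_{kn}\,B,\qquad T_{k-1}\,\rho=\rho\,A\,R_{kn}R_{k1}\,B.$$

The products $A$ and $B$ involve neither index $1$ nor index $n$, so they commute with $R_{n1}$. Thus (YB) gives

$$T_{k-1}t=\rho A\,(R_{kn}R_{k1}R_{n1})\,B=\rho A\,(R_{n1}R_{k1}R_{kn})\,B=tT_k.$$

By (2) and (3) again, $T_1=R_{1n}T_1'$ and $T_m\rho=\rho T_1'R_{1n}$. Thus (U) gives

$$T_mt=\rho T_1'R_{1n}R_{n1}=\rho T_1'=\rho R_{n1}R_{1n}T_1'=tT_1.\qquad\square$$

**Proof of (C).** By the lemma, conjugation by $t$ permutes $T_1,\dots,T_m$ cyclically, so $T_n=t^m$ commutes with each of them. Relabelling all $n$ coordinates cyclically sends each $T_i$ to $T_{i+1}$, so every $T_i$ commutes with the others.

**Proof of (P).** Apply (1) with $(g,a_k)=(t,T_k)$, use $tT_1=\rho T_1'$, and apply (1) with $(g,a_k)=(\rho,T_k')$:

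$$T_nT_m\cdots T_1=t^m\,T_m\cdots T_1=(tT_1)^m=(\rho T_1')^m=T_m'\cdots T_1'.$$

The right side is the same product for $n-1$ coordinates. By induction from $T_1^{(1)}=\mathrm{Id}$, we get $T_n\cdots T_1=\mathrm{Id}$. By (C), this is (P).

**The converse.** Let $R$ be any map satisfying (C) and (P). For $n=2$, (P) says $R_{12}R_{21}=\mathrm{Id}$, which is (U) after relabelling. For $n=3$ we have $T_1=R_{13}R_{12}$ and $T_2=R_{21}R_{23}$. By (U), the equation $T_1T_2=T_2T_1$ becomes

$$R_{13}R_{23}=R_{21}R_{23}R_{13}R_{12}.$$

Multiplying on the left by $R_{12}$ gives (YB). $\blacksquare$

## 4. Comparison and scope

The table lists what each approach needs when written out for general $n$.

| Approach | For (C) | For (P) |
|---|---|---|
| Diagrams or direct rewriting | For a general pair $i,j$, split both products into blocks, carry a factor through a block by a chain of Yang–Baxter moves, and reorder | A separate reduction of a word with $n(n-1)$ factors |
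| Affine Weyl group | The presentation theorem for the group, a check of its relations, and identification of the $T_i$ with translations | Identification of their product with the $n$-th power of the rotation |
| Transfer matrices | An auxiliary space, a spectral parameter, the RTT relation, a trace, and a specialisation | A further computation |
| This paper | The lemma and identity (1) | The same lemma and identity (1) |

In the present proof, no product of two monodromy maps is expanded into factors $R_{ij}$ in the forward direction. The only comparison is between the words for $T_k$ and $\rho^{-1}T_{k-1}\rho$, which differ by exchanging two adjacent factors, together with its boundary case. The Yang–Baxter relation is invoked in one line, in its original three-factor form. All the remaining iteration is identity (1), which holds in any monoid, and the one-line induction for (P).

The proof makes no finiteness or nondegeneracy assumption. It covers the parameter-dependent maps of [1] on replacing $X$ by $X\times\mathbb C$, so that $\rho$ moves each parameter with its point. Since it only composes maps and permutes factors, it also applies unchanged to birational maps of irreducible varieties and to linear operators on $V^{\otimes n}$.

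## References

1. A. P. Veselov, *Yang–Baxter maps and integrable dynamics*, Phys. Lett. A **314** (2003), 214–221. arXiv:math/0205335.
2. A. P. Veselov, *Yang–Baxter maps: dynamical point of view*, MSJ Memoirs **17** (2007), 145–167. arXiv:math/0612814.
3. I. B. Frenkel and N. Yu. Reshetikhin, *Quantum affine algebras and holonomic difference equations*, Comm. Math. Phys. **146** (1992), 1–60.
4. A. P. Isaev, *Lectures on quantum groups and Yang–Baxter equations*, arXiv:2206.08902.
5. A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.
6. C. N. Yang, *Some exact results for the many-body problem in one dimension with repulsive delta-function interaction*, Phys. Rev. Lett. **19** (1967), 1312–1315.
7. M. Gaudin, *La fonction d'onde de Bethe*, Masson, Paris, 1983.
8. B. Vlaar, *Boundary transfer matrices and boundary quantum KZ equations*, arXiv:1408.3364.
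9. P. Kassotakis, *Invariants in separated variables: Yang–Baxter, entwining and transfer maps*, SIGMA **15** (2019), 048. arXiv:1901.01609.
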